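\documentclass[12pt]{amsproc}
\usepackage{amssymb,amsmath,amsfonts,geometry}
\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Sharp growth of Steklov eigenfunctions]{Sharp growth and Remez inequalities for Steklov eigenfunctions on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a Steklov eigenfunction with eigenvalue $\lambda$ on a bounded $C^{1,\alpha}$ domain in $\R^n$. We show that when a small boundary ball is dilated by a factor $t\ge1$, the $L^p$ norm of $u$ on it grows at most by the factor $C(t+\sqrt{t^2-1})^{C\lambda}$. The case $t=p=2$ is Zhu's doubling estimate for smooth domains. We construct examples showing that this rate is sharp, so the Donnelly--Fefferman growth estimate has no Steklov analogue. We also prove a Remez inequality with exponent $C\lambda$ for boundary sets of any dimension larger than $n-2$.
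\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the growth of Steklov eigenfunctions along the boundary. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected domain of class $C^{1,\alpha}$, $0<\alpha<1$, with outer unit normal $\nu$. A Steklov eigenfunction is a nonzero real solution of
\begin{equation}\label{ste}
\triangle u=0\quad\mbox{in }\Omega,\qquad \partial_\nu u=\lambda u\quad\mbox{on }\partial\Omega.
\end{equation}
Its trace is an eigenfunction of the Dirichlet-to-Neumann map. We assume $\lambda\ge1$; for smaller eigenvalues the estimates hold with $1$ in place of $\lambda$. For $x\in\partial\Omega$ we write $\Gamma_r(x)=\B_r(x)\cap\partial\Omega$.

A Laplace eigenfunction $\varphi$ with eigenvalue $\lambda^2$ on a closed manifold resembles a polynomial of degree $C\lambda$. Donnelly and Fefferman \cite{DF1} bounded its doubling constant by $e^{C\lambda}$. In \cite{DF2} they refined this to
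\begin{equation}\label{df}
\|\varphi\|_{L^2(\B_{(1+1/\lambda)r})}\le C\|\varphi\|_{L^2(\B_r)},\qquad
\|\nabla\varphi\|_{L^2(\B_r)}\le \frac{C\lambda}{r}\|\varphi\|_{L^2(\B_r)}.
\end{equation}
Logunov and Malinnikova \cite{LM} found another refinement, a Remez inequality, in which the smaller ball is replaced by a measurable set.

The trace of a Steklov eigenfunction solves a nonlocal equation, and less is known about it. Bellov\'a and Lin \cite{BL} obtained the doubling constant $e^{C\lambda^5}$. For smooth domains, Zhu \cite{Z1} proved
\begin{equation}\label{zhu}
\int_{\Gamma_{2r}(x)}u^2\le e^{C\lambda}\int_{\Gamma_r(x)}u^2
\end{equation}
when $r\le r_0/\lambda$, and in \cite{Z2} he extended it to $r\le r_0$. See also R\"uland \cite{R} for fractional equations, and Li and Wang \cite{LW} for Robin problems on $C^{1,1}$ domains. On $C^{1,\alpha}$ domains, doubling on solid balls for the Neumann condition was proved recently by Cai, Zhu and Zhuge \cite{CZZ} in the plane and by Li \cite{Li} in higher dimensions.

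Estimate \eqref{zhu} allows all of the growth $e^{C\lambda}$ to occur in an arbitrarily thin annulus. Our main result gives the correct bound for every ratio of radii.

\begin{theorem}\label{th1}
There are $r_0,C>0$ depending only on $\Omega$ such that
\begin{equation}\label{main}
\|u\|_{L^p(\Gamma_{tr}(x))}\le C\big(t+\sqrt{t^2-1}\big)^{C\lambda}\|u\|_{L^p(\Gamma_r(x))}
\end{equation}
for all $x\in\partial\Omega$, $0<r\le r_0$, $t\ge1$ and $1\le p\le\infty$.
\end{theorem}

In particular, \eqref{zhu} and the bound $C\lambda$ for the vanishing order on $\partial\Omega$ hold on every $C^{1,\alpha}$ domain. As $t\to1$ the exponent in \eqref{main} is $C\lambda\sqrt{t-1}$ instead of $C\lambda$; to our knowledge this is new even for smooth domains. The rate is that of the Chebyshev polynomial $T_k$ with $k\approx\lambda$, since $\frac12\le T_k(t)/(t+\sqrt{t^2-1})^k\le1$. The proof also gives local Bernstein and Markov inequalities.

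\begin{corollary}\label{cor1}
For $x,r,p$ as in Theorem \ref{th1},
$$\Big\|\Big(\frac1\lambda+\sqrt{1-\frac{|\cdot-x|}{r}}\,\Big)\nabla u\Big\|_{L^p(\Gamma_r(x))}\le\frac{C\lambda}{r}\|u\|_{L^p(\Gamma_r(x))}.$$
Hence $\|\nabla u\|_{L^p(\Gamma_r(x))}\le C\lambda^2r^{-1}\|u\|_{L^p(\Gamma_r(x))}$.
\end{corollary}

Next we replace the smaller ball by an arbitrary set. Let $\mathcal H^s_\infty(E)$ be the infimum of $\sum r_i^s$ over all covers of $E$ by balls of radii $r_i$.

\begin{theorem}\label{th2}
Let $n-2<s\le n-1$. There is $C$ depending only on $\Omega$ and $s$ such that
$$\sup_{\B_r(x)\cap\Omega}|u|\le\Big(\frac{Cr^s}{\mathcal H^s_\infty(E)}\Big)^{C\lambda}\sup_E|u|$$
for all $x\in\partial\Omega$, $r>0$ and $E\subset\Gamma_r(x)$ with $\mathcal H^s_\infty(E)>0$.
\end{theorem}

Taking $s=n-1$ and $E$ a sublevel set gives $\|\log|u|\|_{BMO(\partial\Omega)}\le C\lambda$. The eigenfunctions $\re(x_1+ix_2)^k$ of the ball show that the theorem fails for $s=n-2$, and that its exponent has the right order when $n\ge3$. The closest earlier results concern gradients in the interior, where the threshold $n-2$ was reached by Foster and Gallegos \cite{FG} and by Teng, Wang and Zhu \cite{TWZ}. For the Dirichlet condition and boundary sets of positive measure, see \cite{CJPP}.

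In view of \eqref{df}, one might expect $t^{C\lambda}$ in Theorem \ref{th1} and $\lambda$ instead of $\lambda^2$ in Corollary \ref{cor1}. Both expectations are false.

\begin{theorem}\label{th3}
Let $n\ge3$ and let $j\ge1$ be an integer. For small $r>0$ there are smooth domains $\Omega_r$ with a common boundary point $x_0$, and Steklov eigenfunctions $u_r$ on them, with the following properties. As $r\to0$, the domains tend to the unit ball in $C^\infty$, the eigenvalues tend to $4j+3$, and for every $t\ge1$
$$\lim_{r\to0}\frac{\sup_{\Gamma_{tr}(x_0)}|u_r|}{\sup_{\Gamma_r(x_0)}|u_r|}=T_{2j}(t),\qquad
\liminf_{r\to0}\frac{r\sup_{\Gamma_r(x_0)}|\nabla u_r|}{\sup_{\Gamma_r(x_0)}|u_r|}\ge4j^2.$$
\end{theorem}

Our constants depend on $\Omega$ only through $n$, $\alpha$, the diameter and the $C^{1,\alpha}$ character, so they are uniform on these domains. In the plane the same behavior occurs on one fixed domain, with an arbitrarily small loss.

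\begin{theorem}\label{th4}
Let $\omega(\lambda)>0$ tend to $0$ as $\lambda\to\infty$. There are a smooth doubly connected domain $\Omega\subset\R^2$, a point $x_0\in\partial\Omega$, radii $r_i\to0$, eigenfunctions $u_i$ with eigenvalues $\lambda_i\to\infty$, and integers $j_i\ge\omega(\lambda_i)\lambda_i$, such that $\sup_{\Gamma_{r_i}(x_0)}|u_i|=1$ and
$$\sup_{\Gamma_{tr_i}(x_0)}|u_i|\ge\frac12T_{2j_i}\Big(\frac{1+t}2\Big)\quad(1\le t\le2),\qquad
\sup_{\Gamma_{r_i}(x_0)}|\nabla u_i|\ge\frac{cj_i^2}{r_i}.$$
\end{theorem}

We do not prove sharpness on a fixed domain for $n\ge3$, and we do not treat boundaries rougher than $C^{1,\alpha}$.

In Section 2 we use a Carleman estimate to prove a maximum principle for $\log|u|$. The upper bounds then follow from choices of barrier. Section 3 treats solid balls, and Section 4 proves Theorem \ref{th1} and its corollary. Theorem \ref{th2} is proved in Section 5, and the examples are built in Section 6. Positive constants $C,c$ are independent of $u$ and $\lambda$, and $A\approx B$ means $cA\le B\le CA$.

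\section{Carleman estimates}
We work on dilates of $\Omega$. Call a bounded domain $D$ \emph{$\epsilon$-flat} if every boundary point is the origin of Euclidean coordinates in which
$$D\cap\B_{100}=\{x_n>f(x')\}\cap\B_{100},\qquad f(0)=0,\quad\nabla f(0)=0,\quad[\nabla f]_{C^\alpha}\le\epsilon.$$
For small $r$ the domain $r^{-1}\Omega$ is $Cr^\alpha$-flat, and the dilation multiplies the eigenvalue by $r$. From now on $D$ is $\epsilon_0$-flat, with $\epsilon_0=\epsilon_0(n,\alpha)$ small, and $u\not\equiv0$ solves
$$\triangle u=0\quad\mbox{in }D,\qquad\partial_\nu u=\mu u\quad\mbox{on }\partial D,\qquad\mu\ge0.$$
In statements about a general $D$, constants depend only on $n$, $\alpha$ and the parameters shown. Put $M(x,r)=\sup_{\B_r(x)\cap D}|u|$. We use the standard estimate for conormal problems \cite[Chapter 5]{Lie}: if $x\in\overline D$, $r\le10$, $\mu r\le L$ and $0<\theta<1$, then
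\begin{equation}\label{ell}
\sup_{\B_{\theta r}(x)\cap D}(|u|+r|\nabla u|)\le C_{L,\theta}\,r^{-n/2}\|u\|_{L^2(\B_r(x)\cap D)}.
\end{equation}
The condition on $\mu$ is not needed if the ball misses $\partial D$.

For a function $W$ with $\nabla W\ne0$, set $e=\nabla W/|\nabla W|$ and
$$QW=\nabla^2W(e,e)+\max\{\nabla^2W(\xi,\xi):\ |\xi|=1,\ \xi\perp e\}.$$
The inequality $QW<0$ is H\"ormander's condition \cite{H} for the weight $e^{-W}$. We have $Q\log|x|=0$. Moreover, if $F'>0$ and $|\nabla g|\le|\nabla W|/2$, then
\begin{gather}
Q(F(W))=F'(W)QW+F''(W)|\nabla W|^2,\label{chain}\\
|Q(W+g)-QW|\le C\big(|\nabla^2g|+|\nabla^2W||\nabla g|/|\nabla W|\big).\label{stab}
\end{gather}

\begin{proposition}\label{max}
There are $\kappa\in(0,1)$ and $\tau_0>1$ with the following property. Let $\tau\ge\tau_0$, $\delta=\tau^{-\kappa}$, $0<d\le1$, $y\in\overline D$ and $B=\B_{\delta d}(y)$. Suppose that $W\in C^4(B)$ satisfies
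\begin{gather*}
d^j|\nabla^jW|\le\tau/\delta\ \ (1\le j\le4),\qquad d|\nabla W|\ge\delta\tau,\qquad d^2QW\le-\delta\tau\quad\mbox{in }B,\\
d(\partial_\nu W-\mu)\ge\delta\tau\quad\mbox{on }B\cap\partial D.
\end{gather*}
Then the supremum of $e^{-W}|u|$ over $B\cap\overline D$ is not attained at $y$.
\end{proposition}

The last hypothesis corresponds to the sign condition in the boundary Carleman estimates of Lebeau and Robbiano \cite{LR}. We need two lemmas. The first is H\"ormander's estimate, with polynomial dependence on $\delta=\tau^{-\kappa}$. Unmarked norms are $L^2$ norms.

\begin{lemma}\label{carl}
Suppose $|\nabla^j\psi|\le2/\delta$ for $1\le j\le4$, $|\nabla\psi|\ge\delta/2$ and $Q\psi\le-\delta/2$ in $B$. If $\kappa$ is small and $\tau$ is large, then $\|e^{-\tau\psi}v\|\le\|e^{-\tau\psi}\triangle v\|$ for all $v\in C_0^\infty(B)$.
\end{lemma}

\begin{proof}
Put $w=e^{-\tau\psi}v$. Then $e^{-\tau\psi}\triangle v=\mathcal Sw+\mathcal Aw$, where $\mathcal S=\triangle+\tau^2|\nabla\psi|^2$ and $\mathcal A=2\tau\nabla\psi\cdot\nabla+\tau\triangle\psi$. Integration by parts gives
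$$2(\mathcal Sw,\mathcal Aw)=-4\tau\int\nabla^2\psi(\nabla w,\nabla w)-4\tau^3\int\nabla^2\psi(\nabla\psi,\nabla\psi)w^2+\tau\int(\triangle^2\psi)w^2.$$
Let $e=\nabla\psi/|\nabla\psi|$ and $q=\nabla^2\psi(e,e)+\delta/4$. The form $-\nabla^2\psi(X,X)-q|X|^2$ is at least $\frac\delta4|X|^2$ when $X\perp e$. Hence it is at least $-C\delta^{-3}(X\cdot e)^2$ for all $X$. Therefore
\begin{align*}
2(\mathcal Sw,\mathcal Aw)\ge{}&(c\delta^3\tau^3-C\tau/\delta)\|w\|^2-C\delta^{-3}\tau\|e\cdot\nabla w\|^2\\
&+4\tau\int q\big(|\nabla w|^2-\tau^2|\nabla\psi|^2w^2\big).
\end{align*}
The last integral equals $-\int qw\,\mathcal Sw+\frac12\int(\triangle q)w^2$. We also have $|q|+|\triangle q|\le\delta^{-C}$ and $\|e\cdot\nabla w\|\le\delta^{-C}(\tau^{-1}\|\mathcal Aw\|+\|w\|)$, with $C$ independent of $\kappa$. By Young's inequality,
$$\|\mathcal Sw+\mathcal Aw\|^2\ge(1-\delta^{-C}\tau^{-1})\|\mathcal Aw\|^2+(c\delta^3\tau^3-\delta^{-C}\tau^2)\|w\|^2.$$
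The lemma follows for small $\kappa$.
\end{proof}

The second lemma concerns the half space $\{(x',t):t>0\}$. Fix $\zeta\in\R^{n-1}$ with $|\zeta|\le1$, and write $\|v\|_a=\|e^{-\zeta\cdot x'+at}(|v|+|\nabla v|)\|$.

\begin{lemma}\label{half}
Let $0\le\mu\le a<a+\gamma\le1$. Let $v\in H^1$ and $F,F_0\in L^2$ have bounded support. Suppose that for all smooth $\varphi$
$$\int\nabla v\cdot\nabla\varphi-\mu\int_{t=0}v\varphi=\int(F\cdot\nabla\varphi+F_0\varphi).$$
Then $\|v\|_a\le C\gamma^{-2}\|e^{-\zeta\cdot x'+(a+\gamma)t}(|F|+|F_0|)\|$.
\end{lemma}

\begin{proof}
For $\eta\in\R^{n-1}$ let $V(t)=\int e^{-(\zeta+i\eta)\cdot x'}v\,dx'$, and denote the same transform of the data by hats. Define $k$ by $k^2=-(\zeta+i\eta)\cdot(\zeta+i\eta)$ and $\re k\ge0$. Then
$$|\eta|^2-1\le(\re k)^2\le|k|^2\le|\eta|^2+1.$$
Put $G_1=\hat F_n$, $G_0=\hat F_0-(\zeta+i\eta)\cdot\hat F'$ and $g=\|e^{(a+\gamma)t}(|\hat F|+|\hat F_0|)\|$, where norms are now taken in $t$. The equation says that $Y=V'+kV-G_1$ satisfies
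$$Y'-kY=kG_1-G_0,\qquad Y(0)=(k-\mu)V(0).$$
Integrating from $t=\infty$ gives
$$\|e^{(a+\gamma)t}Y\|\le\frac{C(1+|\eta|)g}{\re k+\gamma}\le\frac{Cg}\gamma,\qquad|Y(0)|\le\frac{C(1+|\eta|)g}{(\re k+\gamma)^{1/2}}.$$
If $\re k\le a+\gamma/2$, then $|\eta|\le2$. We integrate $V'+kV=Y+G_1$ from $\infty$ and get $\|e^{(a+\gamma)t}V\|\le C\gamma^{-2}g$. Otherwise $\beta=\re k-a\ge c\gamma(1+|\eta|)$ and $|k-\mu|\ge\beta$. We then integrate from $0$ and get
$$\|e^{at}V\|\le\beta^{-3/2}|Y(0)|+\beta^{-1}\|e^{at}(Y+G_1)\|\le C\gamma^{-2}(1+|\eta|)^{-1}g.$$
In both cases $(1+|\eta|)\|e^{at}V\|+\|e^{at}V'\|\le C\gamma^{-2}g$. Plancherel's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{max}]
By dilation we may take $d=1$. Suppose that $|u|\le e^W$ in $B\cap\overline D$, with equality at $y$. Put $h=\delta/\tau$, so that $h|\nabla W|\le1$. If $B$ meets $\partial D$, then $\mu h\le1$. By \eqref{ell},
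\begin{equation}\label{grad}
|u|+h|\nabla u|\le Ce^W\quad\mbox{in }\B_{7\delta/8}(y)\cap D.
\end{equation}

We first show that $u$ is much smaller near the boundary. Take $\kappa\le\alpha/32$ and $R=\tau^{\alpha/4}$. We claim that for every fixed integer $m\ge1$ and every $z\in\partial D\cap\B_{3\delta/4}(y)$,
\begin{equation}\label{layer}
|u|+h|\nabla u|\le C_mR^{(n-m)/2}e^W\quad\mbox{in }\B_{2h}(z)\cap D.
\end{equation}
Choose coordinates with $z=0$ and $\nu(0)=-e_n$, and let $f$ be the graph function of $h^{-1}D$. Since $h^\alpha\le R^{-4}$, we have $|f|\le1$ and $|\nabla f|\le1/R$ for $|x'|\le R$. Write $h\nabla W(0)=(\zeta,-b)$. Then $|\zeta|\le1$ and $\mu h+\delta^2\le b\le1$. Set
$$v(x',t)=e^{-W(0)}u\big(hx',h(t+f(x'))\big).$$
Since $h^2R^2\tau/\delta\le1$, Taylor's formula and \eqref{grad} give $|v|+|\nabla v|\le Ce^{\zeta\cdot x'-bt}$ in the half ball $\B_R^+$. There $v$ satisfies
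$$\int A\nabla v\cdot\nabla\varphi=\mu h\int_{t=0}J(x')v\varphi,\qquad|A-I|+|J-1|\le C/R.$$

Choose cutoffs $\chi_0,\dots,\chi_m\in C_0^\infty(\B_R)$ with $\chi_0=1$ on $\B_{R/2}$, $\chi_{j+1}=1$ on the support of $\chi_j$, and $|\nabla\chi_j|\le C_m/R$. Then $\chi_jv$ solves the equation in Lemma \ref{half}, with $\mu h$ in place of $\mu$ and
$$|F|+|F_0|\le C_mR^{-1}\big(|\chi_{j+1}v|+|\nabla(\chi_{j+1}v)|\big).$$
Here the boundary error has been written as $-\mu h\int(J-1)\partial_t(\chi_jv\varphi)$. Put $a_j=\mu h+j\delta^2/m$. Since $\delta^{-4}\le R^{1/2}$, the lemma gives
$$\|\chi_jv\|_{a_j}\le C_mR^{-1/2}\|\chi_{j+1}v\|_{a_{j+1}}.$$
Also $\|\chi_mv\|_{a_m}\le C_mR^{n/2}$, because $a_m\le b$. Iteration and \eqref{ell} prove \eqref{layer}. In particular $\dist(y,\partial D)\ge2h$ for large $\tau$.

By \eqref{stab}, the weight $\psi=W/\tau+\delta^5|x-y|^2$ satisfies the hypotheses of Lemma \ref{carl}. Apply that lemma to $\chi'\chi''u$. Here $\chi'\in C_0^\infty(\B_{\delta/2}(y))$ equals $1$ on $\B_{\delta/4}(y)$, and $\chi''\in C_0^\infty(D)$ equals $1$ where $\dist(\cdot,\partial D)\ge h$. Their derivatives of order $j$ are $O(h^{-j})$. Using \eqref{grad} on the support of $\nabla\chi'$ and \eqref{layer} on that of $\nabla\chi''$, we obtain
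$$\|e^{-\tau\psi}u\|_{L^2(\B_h(y))}\le C_mh^{-2}\big(e^{-\tau\delta^7/16}+R^{(n-m)/2}\big).$$
By the mean value property, the left side is at least $ch^{n/2}$. Since $h\ge\tau^{-2}$, this is impossible once $m=m(n,\alpha)$ and then $\tau_0$ are large.
\end{proof}

\section{Doubling estimates on solid balls}
For $\mu=0$ the next estimate is, up to the choice of norm, that of \cite{CZZ,Li}. We need it for $\mu$ as large as the doubling exponent.

\begin{proposition}\label{loc}
Let $x\in\partial D$, $N\ge1$ and $\mu\le N$. If $M(x,1)\le e^NM(x,1/4)$, then $M(x,2r)\le e^{CN}M(x,r)$ for all $0<r\le1/2$.
\end{proposition}

Take $x=0$ and $\nu(0)=-e_n$, and write $M(r)=M(0,r)$. We treat very small radii first, by comparison with harmonic functions.

\begin{lemma}\label{tiny}
Let $N$ be large and let $D$ be $\epsilon$-flat with $\epsilon+\mu\le N^{-4}$. If $M(1)\le e^NM(1/8)$, then $M(2r)\le e^{CN}M(r)$ for $r\le1/16$.
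\end{lemma}

\begin{proof}
Let $v(x',t)=u(x',|t|+f(x'))$. It satisfies $\int A\nabla v\cdot\nabla\varphi=2\mu\int_{t=0}Jv\varphi$, with $|A-I|\le C\epsilon|x'|^\alpha$ and $|J|\le2$. Put
$$r_k=\tfrac12e^{-k/N},\qquad H_k=\|v\|_{L^2(\B_{r_k})},\qquad\theta_k=H_k/H_{k+1}\ge1.$$
Caccioppoli's inequality gives $\|\nabla v\|_{L^2(\B_{r_k})}\le CNr_k^{-1}H_{k-1}$. Let $v_k$ be harmonic in $\B_{r_k}$ with the boundary values of $v$. Testing with $v-v_k$ and using the trace and Poincar\'e inequalities, we get
$$\|v-v_k\|_{L^2(\B_{r_k})}\le E_k:=CN^{-3}r_k^\alpha H_{k-1}.$$
Suppose $\theta_{k-1},\theta_k\le2e^5$. Since $\log\|v_k\|_{L^2(\B_r)}$ is convex in $\log r$, we have $(H_{k+1}-E_k)^2\le(H_k+E_k)(H_{k+2}+E_k)$. It follows that
\begin{equation}\label{step}
\theta_{k+1}\le(1+CN^{-3}r_k^\alpha)\theta_k.
\end{equation}
By the hypothesis and \eqref{ell}, $H_0\le Ce^NH_k$ for $k\le N/2$. So $\theta_{k-1}\theta_k\le e^5$ for some $1\le k\le N/2$. As $\sum r_k^\alpha\le CN$, induction with \eqref{step} gives $\theta_j\le2e^5$ for all $j\ge k$. Thus $\|v\|_{L^2(\B_{2r})}\le e^{CN}\|v\|_{L^2(\B_r)}$ for $r\le1/8$. Now use \eqref{ell}.
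\end{proof}

\begin{proof}[Proof of Proposition \ref{loc}]
Let $\tau=C_1N$ with $C_1$ large, and put $\sigma(t)=\frac\alpha2e^{\alpha t}+\tau^{-\kappa/2}$. Define $\Theta$ by $\Theta''=-\sigma$, $\Theta(0)=0$ and $\Theta'(0)=1$. On the interval $-\tau^{\kappa/4}-1\le t\le0$ we have $1\le\Theta'\le2$. For $t=\log|x|$ in this interval, set
$$W(x)=\tau\Theta(t)-c_1\tau\sigma(t)\frac{x_n}{|x|}.$$
Fix $c_1\le1/10$ small. By \eqref{chain} and \eqref{stab},
$$|x|^j|\nabla^jW|\le C\tau,\qquad|x||\nabla W|\ge\tau/2,\qquad|x|^2QW\le-\tau\sigma/2.$$
If $\epsilon_0$ is small and $C_1$ is large, then on $\partial D$
$$|x|(\partial_\nu W-\mu)\ge\tfrac12c_1\tau\sigma-C\epsilon_0\tau|x|^\alpha-N|x|\ge\tfrac14c_1\tau\sigma.$$
Since $\sigma\ge\tau^{-\kappa/2}$, these bounds imply the hypotheses of Proposition \ref{max} with $d=|y|$.

Let $\exp(-\tau^{\kappa/4})\le r\le1/8$, and redefine $W$ in $\B_{r/2}$ as the constant $\tau\Theta(\log(r/2))$. Consider the supremum of $e^{-W}|u|$ over $\B_1\cap\overline D$. The values of $W$ for $|x|\ge1/2$ exceed those in $\B_{1/4}$ by at least $\tau(\log2-2c_1)>N$. So the supremum over $|x|\ge1/2$ is strictly smaller. By Proposition \ref{max}, the same is true over the compact set $r\le|x|\le1/2$. Hence the supremum equals that over $\B_r\cap\overline D$, and
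\begin{equation}\label{mid}
M(2r)\le e^{C\tau}M(r).
\end{equation}
By the hypothesis, \eqref{mid} extends to $1/8\le r\le1/2$.

Put $N_1=3C\tau$, with $C\ge1$ from \eqref{mid}, and $r_1=N_1^{-6/\alpha}$. For large $C_1$ we have $r_1/16\ge\exp(-\tau^{\kappa/4})$. Lemma \ref{tiny} then applies to $r_1^{-1}D$ with exponent $N_1$, and it covers the remaining radii.
\end{proof}

\begin{proposition}\label{solid}
Let $u$ solve \eqref{ste} in $\Omega$. Then $M(x,2r)\le e^{C\lambda}M(x,r)$ for all $x\in\partial\Omega$ and $r>0$.
\end{proposition}

\begin{proof}
Dilate $\Omega$ by a fixed factor to an $\epsilon_0$-flat domain $D$. We may assume $\sup|u|=|u(0)|=1$, with $0\in\partial D$ and $\nu(0)=-e_n$. Put $z=e_n/8$ and $W=-\tau/|x-z|$, where $\tau=C_1\lambda$ and $C_1$ is large. Then $QW=-\tau|x-z|^{-3}$, and $\partial_\nu W\ge c\tau$ on $\partial D\cap\B_1$.

The maximum of $e^{-W}|u|$ over $\overline D\setminus\B_{1/16}(z)$ is at least $e^{8\tau}$, so it is attained where $|x-z|\le1/8$. By Proposition \ref{max} it is attained in $\B_{1/12}(z)$. Hence $M(z,1/12)\ge e^{-8\tau}$. Since $\B_{1/9}(z)\subset D$, we may apply the three-ball inequality for harmonic functions along interior chains of bounded length. This gives $M(x,1/4)\ge e^{-C\lambda}$ for every $x\in\partial D$. The assertion follows for $r\ge1/4$, and Proposition \ref{loc} gives it for smaller $r$.
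\end{proof}

\section{Growth estimates on the boundary}
We pass from solid balls to the boundary only at the scale of a wavelength, where compactness suffices.

\begin{lemma}\label{cauchy}
Let $L\ge1$, $z\in\partial D$, $r\le1$, $\mu r\le L$ and $M(z,2r)\le LM(z,r)$. Let $B'\subset\B_r(z)$ be a ball of radius $r/L$ centered on $\partial D$. Then $M(z,r)\le C_Lr^{1-n}\int_{B'\cap\partial D}|u|$.
\end{lemma}

\begin{proof}
Normalize $z=0$, $r=1$ and $M(0,1)=1$. Suppose that the integrals tend to $0$ along a sequence. After passing to a subsequence, the graphs converge in $C^1$, and the balls $B'$ and the numbers $\mu$ converge. By \eqref{ell}, the solutions converge in $\B_{3/2}$ to a nonzero weak solution on the limit domain. Its trace vanishes in $B'$, and hence so does its normal derivative. Its extension by zero is then harmonic in $B'$, which contradicts unique continuation.
\end{proof}

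Now fix an eigenfunction on $\Omega$ and a boundary ball of radius $r\le r_0$. Translate and dilate so that the ball has center $0$ and radius $1$. We obtain an $\epsilon_0$-flat domain $D$, with $\mu\le\lambda$. Put
$$K=\partial D\cap\overline{\B_1},\qquad d(x)=\dist(x,K).$$
Our barrier is modeled on the function $\re\sqrt Z$ in the plane slit along $(-\infty,0]$, with $K$ as the slit.

\begin{lemma}\label{slit}
There are $d_0>0$ and a complex function $Z$, with $\|Z\|_{C^{1,\alpha}}\le C$ and $Z=(|x|^2-1)/2$ on $K$, such that the following holds. On $\{0<d<d_0\}$ the function $Z$ is smooth, omits $(-\infty,0]$ and satisfies $|Z|\ge cd$. There the functions $a=\re\sqrt Z$ and $b=-\im Z/|Z|$ satisfy, for $1\le j\le4$,
\begin{gather*}
a\approx d|Z|^{-1/2},\qquad d|\nabla a|\approx a,\qquad d^j|\nabla^ja|\le Ca,\qquad d^j|\nabla^jb|\le C,\\
d^2Qa\le Cad^\alpha.
\end{gather*}
On $\partial D\cap\{0<d<d_0\}$ we also have
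$$a\approx\sqrt d,\qquad d|\partial_\nu a|\le Cad^\alpha,\qquad|b|\le Cd^\alpha,\qquad d\,\partial_\nu b\ge c.$$
\end{lemma}

\begin{proof}
For $z\in K$ let $\nu=\nu(z)$ and $\omega=(1-(z\cdot\nu)^2)^{1/2}\approx1$. Prescribe
$$Z(z)=\tfrac12(|z|^2-1),\qquad\nabla Z(z)=z-(z\cdot\nu)\nu-i\omega\nu.$$
Since $\nu(z)\cdot(z'-z)=O(|z'-z|^{1+\alpha})$ on $K$, this is a $C^{1,\alpha}$ Whitney jet. Its Whitney extension \cite[Chapter VI]{S} is smooth off $K$ and satisfies $|\nabla^jZ|\le Cd^{1+\alpha-j}$ for $2\le j\le4$ and $d\le1$.

Let $z\in K$ be nearest to $x$. If $|z|<1$, then $x-z$ is parallel to $\nu$. If $|z|=1$, then $x-z$ is a multiple of $\nu$ plus a nonnegative multiple of $z-(z\cdot\nu)\nu$, a vector of length $\omega$. Thus
\begin{equation}\label{Z}
Z(x)=Z(z)+\omega d\,e^{i\vartheta}+O(d^{1+\alpha}),
\end{equation}
where either $Z(z)<0$ and $\vartheta=\pm\pi/2$, or $Z(z)=0$ and $|\vartheta|\le\pi/2$. For small $d_0$ it follows that $\dist(Z,(-\infty,0])\approx d$. This gives $a\approx d|Z|^{-1/2}$, and the chain rule gives the upper bounds for the derivatives.

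Write $Z=\rho e^{i\theta}$ with $|\theta|<\pi$. We have $\nabla a=\frac12\re(Z^{-1/2}\nabla Z)$ and
$$\nabla^2a=-\tfrac14\re(Z^{-3/2}\nabla Z\otimes\nabla Z)+O(\rho^{-1/2}d^{\alpha-1}).$$
On $K$ the bilinear product $\nabla Z\cdot\nabla Z$ equals $2Z$, so at $x$ it is $O(\rho^\alpha)$. Also $|\nabla\im Z|\approx1$.

Suppose first that $\rho\le\rho_0$, a small constant. Then $\nabla Z=\omega'(E_1+iE_2)+O(\rho^\alpha)$, with $E_1,E_2$ orthonormal and $\omega'\approx1$. Hence $|\nabla a|\approx\rho^{-1/2}$. Dropping the error in $\nabla Z$ changes $Qa$ by $O(\rho^{\alpha-3/2})$. Once it is dropped, the unit gradient $e$ and any unit vector $\xi\perp e$ satisfy
$$e\cdot(E_1+iE_2)=e^{i\theta/2},\qquad\xi\cdot(E_1+iE_2)=i\beta e^{i\theta/2},\quad-1\le\beta\le1.$$
The main term of $\nabla^2a(e,e)+\nabla^2a(\xi,\xi)$ is therefore
$$-\tfrac14\omega'^2\rho^{-3/2}(1-\beta^2)\cos(\theta/2)\le0.$$
So $Qa\le C\rho^{-1/2}d^{\alpha-1}$, as claimed. Suppose next that $\rho\ge\rho_0$, and take $d_0\ll\rho_0$. Then $\sqrt Z$ is nearly imaginary, so $|\nabla a|\approx|\nabla\im Z|\approx1$. The bound for $Qa$ is immediate in this case.

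Finally, if $x\in\partial D\setminus K$, then $|z|=1$ and $\vartheta=O(d^\alpha)$ in \eqref{Z}. Also $\partial_\nu Z(x)=-i\omega+O(d^\alpha)$. These two facts give the last four estimates.
\end{proof}

In particular $cd\le a\le C\sqrt d$, and we set $a=0$ on $K$. Let $N=C_1\lambda$, where the large constant $C_1$ is chosen last. The local wavelength and the associated weight are
$$\ell(x)=N^{-2}+N^{-1}\big|1-|x|\big|^{1/2},\qquad w_z(x)=1+|x-z|/\ell(z).$$
Since $|\ell(x)-\ell(z)|\le N^{-1}|x-z|^{1/2}$ and $\ell\ge N^{-2}$, we have
\begin{equation}\label{slow}
\ell(x)\le2\ell(z)w_z(x),\qquad\ell(z)\le3\ell(x)w_z(x).
\end{equation}
For fixed $L$, large $N$ and $z\in K$, we also have
\begin{equation}\label{wave}
Na\le C_L\quad\mbox{in }\B_{L\ell(z)}(z).
\end{equation}
Indeed, if $1-|z|$ is a large multiple of $L\ell(z)$, then $|Z|\approx1-|z|$ in this ball, and we use $a\approx d|Z|^{-1/2}$. Otherwise $\ell(z)\le C_LN^{-2}$, and we use $a\le C\sqrt d$.

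\begin{proposition}\label{key}
There is $d_1>0$ such that, for all $x_*\in K$ and all $x\in\overline D$ with $d(x)\le d_1$,
\begin{equation}\label{point}
|u(x)|\le Ce^{3Na(x)}w_{x_*}(x)^{4n-1}I(x_*),\qquad I(x_*):=\ell(x_*)^{1-n}\int_Kw_{x_*}^{-3n}|u|.
\end{equation}
\end{proposition}

\begin{proof}
Put $\gamma=\min(\kappa,\alpha)/2$, $m=4n-1$ and $w=w_{x_*}$. Define
\begin{gather*}
\sigma=a^\gamma+(Na)^{-\gamma},\qquad F(a)=N(a-a^{1+\gamma})+(Na)^{1-\gamma},\\
W_0=F(a)+c_0Na\sigma b,\qquad W=W_0+m\log w
\end{gather*}
near the compact set $U=\{x\in\overline D:d<d_0,\ a\le a_0\}$. We choose $c_0$ small, then $a_0$ small, then a threshold $\tau_1$ large, all depending only on $n$ and $\alpha$. The function $W_0$ is continuous on $U$, vanishes on $K$, and satisfies
\begin{equation}\label{size}
Na/2\le W_0\le3Na+2.
\end{equation}
Let $y$ maximize $e^{-W}|u|$ over $U$.

First we show that $a(y)<a_0/2$. There is a fixed $\rho_1>0$ such that $a\le a_0/24$ in $\B_{\rho_1}$. In that ball $W\le Na_0/8+C\log N$, while $W\ge Na_0/4$ where $a\ge a_0/2$. By Proposition \ref{solid}, $M(0,2)\le e^{C\lambda}M(0,\rho_1)$. The assertion follows if $C_1$ is large.

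Next we show that $Na(y)\le\tau_1$. Suppose that $\tau=Na(y)>\tau_1$. On the ball of radius $\tau^{-\kappa}d(y)$ about $y$ we have $a\approx a(y)$, $d\approx d(y)$ and $a<a_0$. There $F'\approx N$ and $-aF''\approx N\sigma$. By Lemma \ref{slit}, $d|\nabla W|\approx\tau$ and $d^j|\nabla^jW|\le C\tau$. The term $m\log w$ contributes only $O(1)$ to these quantities, because $|x-x_*|\ge d(x)$. By \eqref{chain} and \eqref{stab},
$$d^2QW\le C\tau a^\alpha-c\tau\sigma+Cc_0\tau\sigma+C\le-\tfrac c2\tau\sigma.$$
On the part of $\partial D$ in the ball we have $d\mu\le Nd\le C\tau a$. Hence
$$d(\partial_\nu W-\mu)\ge cc_0\tau\sigma-C\tau a^\alpha-C\ge\tfrac c2c_0\tau\sigma.$$
In both estimates we used $\sigma\ge a^\gamma\gg a^\alpha$ and $\tau\sigma\ge c\tau^{1-\gamma}\gg1$. Since $\gamma<\kappa$, Proposition \ref{max} applies for large $\tau_1$ and contradicts the choice of $y$.

Let $z\in K$ be nearest to $y$. The bound $Na(y)\le\tau_1$ gives $d(y)\le CN^{-1}(1-|z|+d(y))^{1/2}$. So $d(y)<L\ell(z)$ for a constant $L\ge1$. In $\B_{2L\ell(z)}(z)$ the function $W_0$ is bounded, by \eqref{wave} and \eqref{size}, and $w\approx w(z)$, by \eqref{slow}. For large $C_1$ the part of this ball in $\overline D$ lies in $U$. The maximality of $y$ therefore gives
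$$M(z,2L\ell(z))\le C|u(y)|\le CM(z,L\ell(z)).$$
We have $\mu\ell(z)\le2$, and $K\cap\B_{\ell(z)}(z)$ contains a boundary ball of radius $\ell(z)/4$. Lemma \ref{cauchy} and \eqref{slow} now yield
$$\max_Ue^{-W}|u|\le w(y)^{-m}|u(y)|\le C\ell(z)^{1-n}\int_{K\cap\B_{\ell(z)}(z)}w^{-m}|u|\le CI(x_*).$$
Together with \eqref{size}, this proves \eqref{point} on $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $1<t\le t_0$, where $t_0>1$ is close to $1$. A point $x\in\partial D$ with $1<|x|<t$ has $d(x)\le C(t-1)\le d_1$. Let $x_*\in K$ be nearest to $x$. Then $|x_*|=1$ and $\ell(x_*)=N^{-2}$. Moreover
$$w_{x_*}(x)=1+N^2d(x)\le2e^{N\sqrt{d(x)}},\qquad1+N^2|x-y|\le w_{x_*}(x)w_{x_*}(y).$$
So \eqref{point} gives
$$|u(x)|\le Ce^{CN\sqrt{t-1}}\int_K\frac{N^{2(n-1)}|u(y)|}{(1+N^2|x-y|)^{3n}}\,dS(y).$$
The kernel has bounded integral over $\partial D\cap\B_2$ in each variable. Schur's test proves \eqref{main} in this range, since $\log(t+\sqrt{t^2-1})\approx\sqrt{t-1}$.

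Let $t\ge t_0$. Taking $x_*=0$ in \eqref{point} gives $M(0,d_1)\le e^{CN}\|u\|_{L^1(K)}$. By Proposition \ref{solid}, $M(0,t)\le(2t)^{C\lambda}\|u\|_{L^p(K)}$. The area of $\partial D\cap\B_t$ is at most $Ct^{n-1}$, so \eqref{main} follows again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
For $z\in K$, estimates \eqref{point} and \eqref{wave} give $M(z,\ell(z))\le CI(z)$. By \eqref{ell}, $\ell(z)|\nabla u(z)|\le CI(z)$. It remains to show $\|I\|_{L^p(K)}\le C\|u\|_{L^p(K)}$. The kernel $\ell(z)^{1-n}w_z(y)^{-3n}$ has bounded integral in $y$. By \eqref{slow} we have $w_y(z)\le4w_z(y)^2$, and the kernel is at most $C\ell(y)^{1-n}w_y(z)^{-n}$. Its integral in $z$ is therefore bounded too, and Schur's test applies.
\end{proof}

\section{Remez inequality on the boundary}
We follow the scheme of Logunov and Malinnikova \cite{LM}: the doubling exponent is halved outside a small set, and a recursion finishes the proof. To control that set we pass to a limit of normalized logarithms.

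Fix $s\in(n-2,n-1]$, and let $D$ be $\epsilon$-flat. We say that a ball $\B_r(x)$, with $x\in\partial D$ and $r\le1$, \emph{has order $N$} if $\mu r\le\epsilon N$ and
$$M(y,2\rho)\le2^NM(y,\rho)\quad\mbox{for all }y\in\partial D\cap\B_{4r}(x),\ 0<\rho\le4r.$$
In that case every ball $\B_{r'}(x')$ with $x'\in\partial D\cap\B_{2r}(x)$ and $r'\le r/2$ has order $N$, and
\begin{equation}\label{sub}
M(x,r)\le(8r/r')^NM(x',r').
\end{equation}

\begin{lemma}\label{cover}
There are $\epsilon,\rho_0>0$, depending on $n,\alpha,s$, with the following property. If $\B_1(x)$ has order $N\ge1/2$, then $\partial D\cap\B_1(x)$ is covered by at most $1/\rho_0$ balls $\B_{r_i}(x_i)$, with $x_i\in\partial D\cap\B_2(x)$ and $\rho_0\le r_i\le1/2$. Those which do not have order $N/2$ satisfy $\sum r_i^s\le1/4$.
\end{lemma}

\begin{proof}
Suppose there are counterexamples $(D_j,u_j,N_j)$ with $\epsilon=\rho_0=1/j$. Normalize $x=0$, $\nu(0)=-e_n$ and $M_j(0,8)=1$. In $\B_8$ the domains converge to $H=\{x_n>0\}$.

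Call $y\in\partial H\cap\overline{\B_1}$ \emph{good} if, for some $r\le1/2$ and all large $j$, the ball $\B_r(y_j)$ has order $N_j/2$. Here $y_j$ is the point of the graph $\partial D_j$ over $y$. It suffices to show that, along a subsequence, $\mathcal H^s$-almost every point is good. Indeed, the other points can then be covered by open balls with $\sum r_i^s\le1/4$. Add the balls about the good points and take a finite subcover. Moving the centers to $\partial D_j$ gives an admissible cover for large $j$, a contradiction.

Suppose first that $N_j$ is bounded. Then $\mu_j\to0$. By \eqref{ell}, a subsequence converges uniformly in $\B_4$ to a nonzero harmonic function with zero Neumann data on $\partial H$. Its trace is analytic and not identically zero, so its zero set has dimension at most $n-2$. Near any other point, $|u_j|$ varies by a factor less than $2^{1/4}$, and the point is good. We may therefore assume $N_j\to\infty$.

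\emph{Step 1: the limit.} Let $\Phi_j=N_j^{-1}\log|u_j|$, extended by $-\infty$ outside $\overline{D_j}$. Along a subsequence the hypographs converge. That is, there is an upper semicontinuous $\Phi\le0$ on $\B_8$ such that $\limsup\Phi_j(x_j)\le\Phi(x)$ whenever $x_j\to x$, and $\Phi_j(x_j)\to\Phi(x)$ for some such sequence. It has the following property.
\begin{quote}
$(*)$ Let $\phi$ be smooth near $y\in\overline H$, with $\nabla\phi(y)\ne0$ and $Q\phi(y)<0$. If $y\in\partial H$, assume also $\partial_n\phi(y)<0$. Then $\Phi-\phi$ has no finite local maximum at $y$.
\end{quote}
This is the usual stability argument for viscosity subsolutions. Adding $|x-y|^4$ to $\phi$ makes the maximum strict. The maximum points of $\Phi_j-\phi$ in a fixed small ball then tend to $y$. Since $\mu_j/N_j\to0$, this contradicts Proposition \ref{max} with $\tau=N_j$ and $W=N_j\phi$.

For $y\in\partial H\cap\overline{\B_1}$ and $r\le4$, let $m(y,r)$ be the maximum of $\Phi$ on $\overline{\B_r(y)}$. It is finite, because $\B_1$ has order $N_j$. We claim that it is convex in $\log r$. Otherwise there are an annulus about $y$ and an increasing affine function $l$ of $t=\log|x-y|$, such that $\Phi-l(t)$ is nonpositive on both spheres and positive somewhere between them. For a small fixed $c$ and all small $\beta>0$, the function
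$$\phi=l(t)-\beta t^2-c\beta x_n/|x-y|$$
has $Q\phi<0$ in the annulus and $\partial_n\phi<0$ on $\partial H$. This contradicts $(*)$. Let $\vartheta(y)\ge0$ be the limit of the slopes of $m(y,e^t)$ as $t\to-\infty$, an analogue of the Lelong number.

\emph{Step 2: if $\vartheta(y)=0$, then $y$ is good.} Given $\beta>0$, choose a small $r$ with $m(y,2r)-m(y,r/16)\le\beta$. For large $j$ and all $y'\in\partial D_j\cap\B_{r/8}(y)$, we have $M_j(y',r)\le e^{2\beta N_j}M_j(y',r/4)$. Proposition \ref{loc} gives $M_j(y',2\rho)\le e^{C\beta N_j}M_j(y',\rho)$ for all $\rho\le r/2$. If $\beta$ is small, $\B_{r/100}(y_j)$ has order $N_j/2$.

\emph{Step 3: $\mathcal H^s(\{\vartheta>0\})=0$.} The use of a convex hull below is related to Logunov's simplex lemma \cite{Lo}. Suppose the assertion fails, and let $\eta>0$. By countable subadditivity there are $\gamma,r_1>0$ and a set $F$ of positive outer $\mathcal H^s$ measure such that, for $y\in F$, all slopes of $m(y,e^t)$ for $e^t\le r_1$ lie in $[\gamma,(1+\eta)\gamma]$.

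There are arbitrarily small balls $B$, of radius $r$, with $\mathcal H^s_\infty(F\cap B)\ge r^s/2$. Otherwise every fine cover of $F$ could be refined so as to halve its sum, and $F$ would be null. Dilate such a ball to radius $1$, let $F'$ be the image of $F\cap B$, and divide $\Phi$ by $\gamma$. Property $(*)$ is preserved. For $y\in F'$ the slopes now lie in $[1,1+\eta]$ at all radii up to $R+2$, where $R$ is as large as we wish.

The $c_1$-neighborhood of the boundary of a convex subset of a unit ball in $\R^{n-1}$ has $s$-content at most $Cc_1^{s-n+2}$. Since $s>n-2$, this is less than $1/2$ for some $c_1=c_1(n,s)$. So the convex hull of $F'$ contains a closed $(n-1)$-ball of radius $c_1$ centered at a point of $F'$. Take that point as the origin, so that $F'\subset\B_2$. Add a constant to $\Phi$ so that $m(0,R+2)=\log R$.

For $y\in F'$ we have $m(y,R)\le\log R$, and hence $m(y,\rho)\le\log\rho$ for $\rho\le R$. For each $x$, some $y\in F'$ satisfies $x\cdot y\ge c_1|x'|$. Using this $y$ and also $y=0$, we find for $|x|\le R-2$
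$$\Phi(x)\le\tfrac12\log\min\{|x|^2,\ |x|^2-2c_1|x'|+4\}.$$
Put $L=3/c_1$ and $\Psi=\Phi-\log|x|$. In $\B_{20L}\setminus\{0\}$ we have $\Psi\le0$, and $\Psi\le-c_2$ where $|x'|\ge L$, with $c_2=c_2(L)>0$. The upper bound for the slopes gives
$$m(0,10L)\ge\log(10L)-\eta',\qquad\eta'=\log\frac{R+2}R+\eta\log\frac{R+2}{10L}.$$
We can make $\eta'$ arbitrarily small by choosing first $R$ and then $\eta$. A point $x^0$ where $m(0,10L)$ is attained then satisfies
$$\Psi(x^0)\ge-\eta',\qquad|(x^0)'|<L,\qquad9L\le x_n^0\le10L.$$

Consider $g=(x_n-10L)^2-2|x'|^2$ on the cylinder $|x'|\le L$, $|x_n-10L|\le5L$. Let $0<\beta\le c_2/(4L^2)$. Then $\Psi-\beta g\le-2\beta L^2$ on the boundary of the cylinder, while $\Psi-\beta g\ge-\eta'-\beta L^2$ at $x^0$. If $\eta'<\beta L^2$, it follows that $\Phi-\phi$ has an interior maximum, where $\phi=\log|x|+\beta g$. On the other hand, for any orthonormal $e,\xi$,
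\begin{gather*}
\nabla^2g(e,e)+\nabla^2g(\xi,\xi)\le-2,\\
\nabla^2\log|x|\,(e,e)+\nabla^2\log|x|\,(\xi,\xi)\le2|x|^{-2}\big(1-(e\cdot x/|x|)^2\big).
\end{gather*}
The unit gradient of $\phi$ is $x/|x|+O_L(\beta)$, so $Q\phi\le-2\beta+C_L\beta^2$. Fixing $\beta=\beta(L)$ small before choosing $R$ and $\eta$, we contradict $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Fix $\epsilon,\rho_0$ from Lemma \ref{cover}. For $N\in\{\frac12,1,2,4,\dots\}$, let $\mathcal M(N,t)\le1$ be the supremum of
$$r^{-s}\mathcal H^s_\infty\big(\{y\in\partial D\cap\B_r(x):|u(y)|<e^{-tN}M(x,r)\}\big)$$
over all $\epsilon$-flat domains, solutions, and balls of order $N$. By dilation it suffices to consider $r=1$.

If $N=1/2$ and $y\in\partial D\cap\B_1(x)$, then $M(y,\rho)\ge(\rho/8)^{1/2}M(y,4)$. By \eqref{ell}, $|u(y)|\ge M(y,\rho)-C\rho M(y,4)$ for $\rho\le1$. A small fixed $\rho$ gives $|u(y)|\ge cM(x,1)$. So $\mathcal M(1/2,t)=0$ for large $t$.

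For $N\ge1$ put $A=\log(8/\rho_0)$. Lemma \ref{cover} and \eqref{sub} give
$$\mathcal M(N,t)\le\tfrac14\mathcal M(N,t-A)+\rho_0^{-1}\mathcal M(N/2,2t-2A).$$
We claim that $\mathcal M(N,t)\le2^{(t_1-t)/A}$ for a large constant $t_1$. This is clear if $t\le t_1$ or $N=1/2$. Otherwise use induction on $N$, and on $t$ in steps of $A$. The recursion bounds $\mathcal M(N,t)$ by
$$2^{(t_1-t)/A}\big(\tfrac12+4\rho_0^{-1}2^{-t/A}\big),$$
which proves the claim. Consequently, on a ball of order $N$,
$$M(x,r)\le\big(Cr^s/\mathcal H^s_\infty(E)\big)^{CN}\sup_E|u|.$$

By Proposition \ref{solid}, there is $r_s>0$ such that every ball of radius $r\le r_s$ centered on $\partial\Omega$ has, after dilation, order $N\approx\lambda$. This proves the theorem for $r\le r_s$. For larger $r$, cover $\partial\Omega$ by boundedly many such balls of radius $r_s$. One of them, $\B_{r_s}(x')$, contains a fixed fraction of the content of $E$. Since $\sup_\Omega|u|\le e^{C\lambda}M(x',r_s)$ by Proposition \ref{solid}, the theorem follows.
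\end{proof}

\section{Sharpness of the growth estimates}
Both constructions start from an eigenfunction, or an approximate one, that is very small near $x_0$. We then perturb the domain so that the first variation dominates near $x_0$ and is a Chebyshev polynomial there.

\begin{proof}[Proof of Theorem \ref{th3}]
Put $k=4j+3$, and write $x=(z,y)\in\mathbb C\times\R^{n-2}$. Let $G$ be the group generated by $z\mapsto e^{2\pi i/k}z$, $z\mapsto\bar z$ and the orthogonal maps of $y$. The $G$-invariant polynomials are generated by $|z|^2$, $|y|^2$ and $u_0=\re z^k$. Since $k$ is odd, $k$ is a simple eigenvalue of the Dirichlet-to-Neumann map $\Lambda$ of the unit ball, acting on $G$-invariant functions.

Let $h\in C^\infty(S^{n-1})$ be $G$-invariant and supported in $\{1/2<|z|<1\}$. Consider the domain bounded by $\{(1+h(\theta))\theta\}$. Pull the problem back to the ball by a $G$-equivariant diffeomorphism. For small $h$ in a fixed finite-dimensional space, the implicit function theorem gives an invariant eigenpair depending smoothly on $h$. The eigenvalue is $k+\lambda'+O(|h|^2)$ and the trace is $u_0+u_1+khu_0+O(|h|^2)$, uniformly in $\theta$. Here $\lambda'$ and the smooth function $u_1$ are linear in $h$. Linearizing the boundary condition gives
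$$(\Lambda-k)u_1=\nabla h\cdot\nabla u_0+khu_0+\lambda'u_0,$$
with gradients taken on the sphere.

Let $\Pi$ denote averaging over rotations of $z$. Functions and distributions invariant under $O(2)\times O(n-2)$ are even, so $\Lambda-k$ is invertible on them. Hence
$$\Pi u_1=(\Lambda-k)^{-1}\Pi(\nabla h\cdot\nabla u_0+khu_0).$$
Near $\{z=0\}$ this is a smooth function of $|z|^2$. By $G$-invariance, $u_1-\Pi u_1=O(|z|^k)$.

We claim that the Taylor polynomial of $\Pi u_1$ of degree $j$ in $|z|^2$ can be prescribed by the choice of $h$. If not, some nonzero $O(2)\times O(n-2)$-invariant distribution $\mathcal T$ supported in $\{z=0\}$ annihilates every $\Pi u_1$. Put $w=(\Lambda-k)^{-1}\mathcal T$. By ellipticity, $w$ is smooth off $\{z=0\}$, where it is a function of $s=|z|$. Integrating by parts, and using $-\triangle_{S^{n-1}}u_0=k(k+n-2)u_0$, we find
$$-\nabla w\cdot\nabla u_0+k(k+n-1)wu_0=0\quad\mbox{for }1/2<s<1.$$
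This is the equation $(1-s^2)w'=(k+n-1)sw$, so $w=c(1-s^2)^{-(k+n-1)/2}$. Since $w$ is bounded near $s=1$, we get $c=0$. Thus $w$ and $\Lambda w=kw+\mathcal T$ both vanish on an open subset of the sphere. By uniqueness in the Cauchy problem, the harmonic extension of $w$ is zero. Then $\mathcal T=0$, a contradiction.

Fix a finite-dimensional space of functions $h$ that is mapped isomorphically onto these Taylor polynomials. Let $h_r$ correspond to $r^{2j}T_{2j}(|z|/r)$; it stays bounded as $r\to0$. Let $\Omega_r$ be the domain given by $h=r^{2j+1}h_r$, and let $x_0$ be a point of the unit sphere with $z=0$. For fixed $t$ and $|z|\le tr$, the trace of the eigenfunction equals
$$O(r^k)+r^{2j+1}\big(r^{2j}T_{2j}(|z|/r)+O(r^{2j+2})\big)+O(r^{4j+2})=r^{4j+1}\big(T_{2j}(|z|/r)+O(r)\big).$$
This proves the first limit. The second follows from the mean value theorem, since $T_{2j}'(1)=4j^2$.
\end{proof}

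\begin{proof}[Proof of Theorem \ref{th4}]
Let $A=\{1/2<|z|<1\}$. We use domains $F(A)$, where $F$ is holomorphic in the unit disc, smooth on its closure and real on the real axis, with $F(0)=0$ and $|F'-1|<1/10$. The Steklov problem becomes $\Lambda f=\lambda mf$ on $\partial A$. Here $\Lambda$ is the Dirichlet-to-Neumann map of $A$, and $m=|F'|$. We consider only functions that are even in the angle $\theta$, and write boundary data as pairs (outer, inner). Given a small $\theta_0>0$, put
$$P_j(\theta)=T_{2j}\Big(\frac{\sin(\theta/2)}{\sin(\theta_0/2)}\Big).$$
This is an even trigonometric polynomial of degree $j$.

\emph{Claim.} Suppose that $F$ is holomorphic near the closed disc. There is $c'>0$ such that the following holds along a sequence $\lambda\to\infty$, with $j=\lfloor c'\lambda\rfloor$. There are maps $\tilde F$ of the same kind, also holomorphic near the closed disc, which tend to $F$ in $C^\infty$. Each has a simple even eigenvalue $\lambda+o(1)$, whose eigenfunction equals $P_j+o(1)$ uniformly on the inner circle.

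Let $L_1,L_2$ be the lengths of the outer and inner boundaries of $F(A)$. The Dirichlet-to-Neumann map of $F(A)$ differs from $(-\partial_s^2)^{1/2}$, where $s$ is arclength, by a smoothing operator \cite{GPPS}. Both operators commute with the reflection. So the even eigenvalues agree, up to $o(1)$ and with multiplicity, with the union of the sequences $2\pi k/L_1$ and $2\pi k/L_2$. Since $1/4<L_2/L_1<3/4$, infinitely many $k$ satisfy $\dist(kL_2/L_1,\mathbb Z)\ge1/8$. For these $k$ put $\lambda=2\pi k/L_1$. One even eigenvalue is $\lambda+o(1)$, and the others stay at a fixed positive distance from $\lambda$.

As in \cite{PST}, we start from the approximate eigenfunction $e^{i\lambda s}$, where $s(\theta)=\int_0^\theta m$ on the outer circle. Fix a small $\sigma>0$ such that $F'$ is holomorphic and nonzero for $|z|\le e^{3\sigma}$, and $\im s\ge\sigma/2$ on the line $\im\theta=\sigma$. Put $\epsilon=e^{-\sigma\lambda/4}$. Then $|e^{i\lambda s}|\le\epsilon^2$ on that line.

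Let $v$ be the harmonic function with Cauchy data $v=P_j$ and $\partial_\nu v=\lambda mP_j$ on the inner circle. These data extend holomorphically to $|\im\theta|\le\log2+3\sigma$, with bound $\lambda e^{Cj}$. By Fourier series, $v$ exists on $\overline A$. Moreover, $g=\partial_\nu v-\lambda mv$ on the outer circle extends to $|\im\theta|\le\sigma$, with bound $\lambda^2e^{Cj}$. Choose $c'$ so that $e^{Cj}\le\epsilon^{-1/8}$.

Let $g_0$ be the mean of $ge^{i\lambda s}$. Shifting the contour gives $|g_0|\le\lambda^2e^{Cj}\epsilon^2$. Let $G$ be the primitive of $ge^{i\lambda s}-g_0$ with mean zero, and put $f_+=e^{i\lambda s}(1+i\epsilon G)$. Then $\re f_+$ is even, and for real $\theta$
$$-if_+'-\lambda mf_+=\epsilon ge^{2i\lambda s}+O(\epsilon^2).$$
On $\im\theta=\sigma$ we have $f_+=O(\epsilon^2)$, so the $l$-th Fourier coefficient of $f_+$ is $O(\epsilon^2e^{\sigma l})$. Separation of variables gives
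$$\Lambda(e^{il\theta},0)=(|l|e^{il\theta},0)+O\big((1+|l|)2^{-|l|}\big).$$
As $\sigma<\log2$, summation yields $\Lambda(f_+,0)=(-if_+',0)+O(\epsilon^2)$. Hence $f=(\re f_+,0)+\epsilon v|_{\partial A}$ satisfies
$$\Lambda f-\lambda mf=(2\epsilon g\cos^2\lambda s,\,0)+O(\epsilon^2).$$

On the outer circle put $\tilde m=m+2\epsilon\lambda^{-1}g\cos\lambda s$. This function is positive, even and analytic. Define $\log\tilde F'$ as the Schwarz integral of $\log\tilde m$, and put $\tilde m=|\tilde F'|$ on the inner circle. Then $\tilde F\to F$ in $C^\infty$, and $\tilde m-m=O(\epsilon\lambda e^{Cj})$ on both circles. Since $f=(\cos\lambda s,0)+O(\epsilon\lambda^2e^{Cj})$, we obtain
$$\Lambda f-\lambda\tilde mf=O(\epsilon^{3/2}).$$
By the min-max principle, the spectral gap about $\lambda$ persists for the weight $\tilde m$. Let $\tilde f$ be the spectral projection of $f$ for the eigenvalue near $\lambda$. Then $\|f-\tilde f\|\le C\epsilon^{3/2}$ and $\|\Lambda(f-\tilde f)\|\le C\lambda\epsilon^{3/2}$. So $\sup|f-\tilde f|=o(\epsilon)$. Since $f=\epsilon P_j$ on the inner circle, the claim follows.

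Start from $F(z)=z$ and apply the claim repeatedly, with angles $\theta_0\to0$. At each step take $\lambda$ so large that $\omega<c'/2$ on $[\lambda-1,\infty)$. Simple eigenvalues and their eigenfunctions depend continuously on $F$. We may therefore make the successive perturbations so small that the maps converge in $C^\infty$, and that in the limit each constructed eigenvalue is within $1$ of its $\lambda$ and each eigenfunction is within $1/4$ of its $P_j$ on the inner circle.

For the limit map put $x_0=F(1/2)$ and $r=|F(e^{i\theta_0}/2)-x_0|$. Then $\Gamma_r(x_0)$ corresponds to $|\theta|<\theta_0$, where $|P_j|\le1$. For $1\le t\le2$, the arc $\Gamma_{tr}(x_0)$ contains the points with $|\sin(\theta/2)|<\frac{1+t}2\sin(\theta_0/2)$. After normalization this gives the growth bound. Finally, $P_j$ rises from $0$ to $1$ on an interval of length $C\theta_0/j^2$ ending at $\theta_0$, which gives the gradient bound.
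\end{proof}

{\bf Remark:} The approximations in both proofs are uniform, so they also apply to $L^2$ norms. With $\omega(\lambda)=1/\log(2+\lambda)$ and $t=1+1/\lambda_i$, the domain of Theorem \ref{th4} satisfies
$$\|u_i\|_{L^2(\Gamma_{tr_i}(x_0))}\ge c\,e^{c\sqrt{\lambda_i}/\log\lambda_i}\|u_i\|_{L^2(\Gamma_{r_i}(x_0))}.$$
Thus the first estimate in \eqref{df} fails for the Steklov eigenfunctions of a fixed smooth domain.

\end{document}
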